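\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\Hm}{\mathcal H^{m}}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Quasiconformal harmonic mappings and rectifiability]{Quasiconformal harmonic mappings in space force rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C65; Secondary 31B05, 31B25, 28A75}
\keywords{Harmonic mappings, quasiconformal, harmonic measure, angular derivative}

\begin{abstract}
Let $f:D\to\Omega$ be a quasiconformal harmonic mapping between arbitrary domains in $\R^n$, $n\ge3$. We prove that $f^{-1}$ has a finite and invertible angular derivative at almost every cone point of $\partial\Omega$. If $\Omega$ is a ball, a Dini smooth domain or, more generally, a chord-arc domain, then the harmonic measure of $D$ is rectifiable, and its null sets correspond under the mapping to the sets of zero area on $\partial\Omega$. Nothing is assumed about $\partial D$, and the distortion may be arbitrarily large. Both statements are false in the plane, even for conformal mappings.
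\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

\subsection{Quasiconformal mappings}
Throughout, $n\ge3$ and $m=n-1$. A sense-preserving homeomorphism $g\in W^{1,n}_{loc}$ between domains in $\R^n$ is \emph{$K$-quasiconformal} ($K$-q.c.) if
\begin{equation}\label{qc}
|Dg|^n\le KJ_g\quad\text{a.e.}
\end{equation}
Here $|Dg|$ is the operator norm and $J_g$ the Jacobian. The singular values $\lambda_1\ge\dots\ge\lambda_n$ of $Dg$ then satisfy $\lambda_1\le K\lambda_n$, and $g^{-1}$ is $K^{n-1}$-q.c. A nonconstant locally uniform limit of $K$-q.c. mappings is $K$-q.c., and the inverse mappings converge as well \cite{Va}.

\subsection{Harmonic mappings and harmonic measure}
A mapping is \emph{harmonic} if its coordinates are harmonic functions. The harmonic measure $\omega_D^y$ of a domain $D$ is the distribution of the point at which Brownian motion started at $y$ leaves $D$. Paths that never leave $D$ give mass to $\infty$. The null sets do not depend on $y$. We call $\omega_D$ \emph{rectifiable} if it is carried by countably many rotated Lipschitz graphs and $\omega_D\ll\Hm$, where $\Hm$ is Hausdorff measure.

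We use two theorems on Lipschitz domains \cite{Da,HW}. First, a bounded harmonic function in such a domain has nontangential limits $\Hm$-a.e. Second, if $S$ is star-shaped with respect to a ball $B(y,r)$ and $\diam S\le Ar$, then
\begin{equation}\label{dahl}
H\subset\partial S,\quad \Hm(H)\ge\theta r^m\quad\Longrightarrow\quad \omega_S^y(H)\ge c(n,A,\theta)>0 .
\end{equation}

\subsection{Cone points and chord-arc domains}
A point $\xi\in\partial\Omega$ is a \emph{cone point} if it is the vertex of an open truncated circular cone contained in $\Omega$. A \emph{proper subcone} has the same vertex and axis and a smaller aperture.

A bounded domain $\Omega$ is \emph{chord-arc} if it satisfies the interior and exterior corkscrew conditions and the Harnack chain condition, and $\Hm(\partial\Omega\cap B(\xi,r))\asymp r^m$ for $\xi\in\partial\Omega$, $r<\diam\Omega$. This class contains all bounded Lipschitz domains, hence all bounded convex domains and all Dini smooth domains. David and Jerison \cite{DJ} proved that for such $\xi$ and $r$ there is a Lipschitz domain $\Omega'\subset\Omega\cap B(\xi,r)$ with
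\begin{equation}\label{dj}
\Hm(\partial\Omega'\cap\partial\Omega)\ge cr^m .
\end{equation}
The constant $c$ and the Lipschitz character of $r^{-1}\Omega'$ depend only on the chord-arc constants.

\subsection{Background}
The study of q.c. harmonic mappings, begun by Martio \cite{Ma}, has largely asked which boundary theorems for conformal mappings remain true for them. Pavlovi\'c \cite{Pa} showed that q.c. harmonic self-mappings of the disk are bi-Lipschitz. Kalaj \cite{K1} proved Lipschitz continuity between Dini smooth Jordan domains, which is the classical hypothesis for conformal mappings. He also studied plane chord-arc domains \cite{K2}.

In space, Lipschitz continuity was proved by Astala and Manojlovi\'c \cite{AM} for self-mappings of the ball, and by Gjokaj and Kalaj \cite{GK} for $C^{1,\alpha}$ domains. Kalaj and Zhu \cite{KZ} showed that the Jacobian does not vanish when $n=3$. A recent theorem of Kalaj, quoted in \cite{ZW}, gives bi-Lipschitz continuity in every dimension for q.c. harmonic local diffeomorphisms of the ball onto Dini smooth domains.

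These boundary theorems assume that both boundaries are regular. In the plane one cannot expect otherwise, because of the Riemann mapping theorem. The conformal mapping of the disk onto the von Koch snowflake has a finite nonzero angular derivative almost nowhere, and the harmonic measure of the snowflake is singular with respect to length \cite{Po}.

In space, harmonic measure can be still wilder \cite{Wo}, and its absolute continuity is tied to rectifiability \cite{A7}. Quasiconformality alone gives little control. Answering a question of Gehring, Ntalampekos and Romney \cite{NR} constructed a q.c. mapping of $\R^3$ that sends a plane set of positive area to a set of zero area.

\subsection{New results}
We show that in space, regularity of the target forces regularity of the source.

\begin{theorem}\label{main}
Let $f:D\to\Omega$ be a q.c. harmonic mapping between arbitrary domains in $\R^n$, $n\ge3$, and let $g=f^{-1}$.
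\begin{enumerate}
\item[(a)] For $\Hm$-a.e. cone point $\xi\in\partial\Omega$ and every cone in $\Omega$ with vertex $\xi$, both $g$ and $Dg$ have finite limits at $\xi$ along proper subcones. The limit of $Dg$ is invertible.
\item[(b)] Up to an $\Hm$-null set, the cone points of $\Omega$ form a countable union of compact subsets of Lipschitz graphs with the following property. On each of them, the limits of $g$ along the translates of one cone define a bi-Lipschitz mapping into $\partial D\cap\partial S$, for some Lipschitz domain $S\subset D$.
\end{enumerate}
\end{theorem}

Thus the phenomenon of \cite{NR} cannot occur for the inverse of a q.c. harmonic mapping. The next result is a theorem of F.~and M.~Riesz type in which rectifiability is a conclusion and not a hypothesis. We write $g^*$ for the nontangential limit of $g$.

\begin{theorem}\label{riesz}
Let $f$ be a $K$-q.c. harmonic mapping of an arbitrary domain $D\subset\R^n$, $n\ge3$, onto a chord-arc domain $\Omega$, and let $g=f^{-1}$. Then $\omega_D$ is rectifiable. More precisely, $g^*$ exists on a Borel set $\Sigma\subset\partial\Omega$ of full $\Hm$-measure, and the following hold.
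\begin{enumerate}
\item[(a)] $\omega_D(g^*(\Sigma))=1$, and for Borel sets $F\subset\Sigma$,
$$\Hm(F)=0\iff\Hm(g^*(F))=0\iff\omega_D(g^*(F))=0 .$$
\item[(b)] For $p\in\Omega$ put $\Delta_p=\partial\Omega\cap B(p,2\dist(p,\partial\Omega))$. For Borel sets $F\subset\Sigma$,
$$\Hm(F\cap\Delta_p)\ge(1-\eta)\Hm(\Delta_p)\quad\Longrightarrow\quad\omega_D^{g(p)}(g^*(F))\ge c .$$
The constants $\eta,c>0$ depend only on $n$, $K$ and the chord-arc constants of $\Omega$.
\end{enumerate}
\end{theorem}

When $f$ is the identity, this is the absolute continuity theorem of Dahlberg and David--Jerison, on which the proof relies. For mappings going in the other direction we need a bound on the distortion.

\begin{theorem}\label{direct}
The conclusions of Theorems~\ref{main} and~\ref{riesz} also hold for every $K$-q.c. harmonic mapping $g:\Omega\to D$ with
$$K<K_n:=(n-1)^{(n-1)/2}.$$
In particular, such a mapping of the unit ball has a finite invertible angular derivative a.e. on the sphere, and the harmonic measure of its image is rectifiable.
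\end{theorem}

We do not know whether the restriction $K<K_n$ can be removed. Note also that the theorems describe $\partial D$ up to null sets of harmonic measure. We do not claim that all of $\partial D$ is rectifiable.

\begin{corollary}\label{cor}
For every $n\ge3$ there is a bounded domain $D\subset\R^n$, the image of a ball under a q.c. mapping of $\R^n\cup\{\infty\}$, with the following property. In every q.c. harmonic image of $D$, the set of cone points is $\Hm$-null. In particular, no q.c. harmonic image of $D$ has even a small Lipschitz piece of boundary.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor}]
For $\alpha<1$ close to $1$, David and Toro \cite{DT} constructed a q.c. mapping $\varphi$ of $\R^n$ with $|\varphi(x)-\varphi(y)|\asymp|x-y|^\alpha$ for $x,y\in\R^m$. Let $D$ be a bounded M\"obius image of $\varphi(\R^n_+)$.

If the assertion fails, Theorem~\ref{main}(b) gives a set $H\subset\R^m$ of positive measure and a mapping $\phi:H\to\R^m$ with $|\phi(x)-\phi(y)|\asymp|x-y|^{1/\alpha}$. Given $N$, near a density point of $H$ there are distinct $x,y\in H$ that can be joined within $H$ by $N$ steps of length at most $2|x-y|/N$. Hence $1\le CN^{1-1/\alpha}$, which is false for large $N$.
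\end{proof}

Let us describe the proof. Harmonicity of $f$ gives a divergence-free, positive definite tensor field in $\Omega$, in the sense of \cite{Se}, of size $|Dg|^{n-2}$. Its flux through an almost flat boundary bounds the boundary integral of $|Dg|^{n-2}$. In the plane this says nothing. For $n\ge3$ it says that the boundary values of $g$ have bounded variation.

An entropy argument then shows that their variation measure is an $A_\infty$ weight. This step is a quantitative relative of Alberti's rank one theorem \cite{Al,DR}, and it uses heat flow as in \cite{FKP}. We finish with a corona decomposition \cite{DS} and an induction in the spirit of the extrapolation of Carleson measures \cite{HM}. No form of Lewy's theorem is needed.

\section{Preliminary results}

We write $z=(x,t)\in\R^m\times\R$. The three theorems are proved together by means of the following notion.

\begin{definition}
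Fix $n$ and $K$. A $K$-q.c. mapping $g$ is \emph{admissible} if either
\begin{enumerate}
\item[(I)] $g^{-1}$ is harmonic, or
\item[(II)] $g$ is harmonic and $K<K_n$.
\end{enumerate}
\end{definition}

Each type is preserved by restriction, by composition on either side with sense-preserving similarities, and by nonconstant locally uniform limits. All constants may depend on $n$ and $K$.

For a q.c. mapping $g$ of a domain $U\ne\R^n$ put
$$d_U(z)=\dist(z,\partial U),\qquad a_U(z)=\frac{\dist(g(z),\partial g(U))}{d_U(z)} .$$
This is a version of the average derivative of Astala and Gehring \cite{AG}. The next lemma is standard; see \cite[Theorem~11.14]{He} and \cite[Theorem~18.1]{Va}.

\begin{lemma}\label{koebe}
A $K$-q.c. mapping $g$ of $U$ is quasisymmetric in $B(z,d_U(z)/2)$, with data depending only on $n$ and $K$. For fixed $0<\kappa\le1/2$,
$$\diam g\big(B(z,\kappa d_U(z))\big)\asymp d_U(z)\,a_U(z).$$
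If $z$ and $z'$ are joined in $U$ by a Harnack chain of bounded length, then
$$a_U(z)\asymp a_U(z'),\qquad |g(z)-g(z')|\le Cd_U(z)a_U(z),\qquad h(g(z))\asymp h(g(z'))$$
for every nonnegative harmonic function $h$ in $g(U)$.
\end{lemma}

In particular, $a_{U'}(z)\asymp a_U(z)$ if $U'\subset U$ and $d_{U'}(z)\asymp d_U(z)$.

\begin{lemma}\label{flux}
Let $g$ be admissible in $U$. Put $s=n-2$ in case (I) and $s=2$ in case (II), so that $1\le s\le n$. There are $\nu=\nu(n,K)\ge1$ and a vector field $X\in L^1_{loc}(U)$ such that
$$\dv X=0,\qquad X_n\ge\nu^{-1}|Dg|^s,\qquad |X|\le\nu|Dg|^s .$$
\end{lemma}

\begin{proof}
In case (I) let $f=g^{-1}$ and $X=J_g\,(Df\,Df^{T})\circ g\;e_n$. If $\varphi\in C_c^\infty(U)$, then $\varphi\circ f\in C_c^\infty(g(U))$. A change of variables gives
$$\int_UX\cdot\nabla\varphi=\int_{g(U)}\nabla f_n\cdot\nabla(\varphi\circ f)=0 .$$
The symmetric matrix $J_g\,(Df\,Df^T)\circ g$ has the eigenvalues $J_g/\lambda_i^2$, which lie between $K^{-1}|Dg|^{n-2}$ and $K^2|Dg|^{n-2}$.

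In case (II) let $X=\big(\sum_j\lambda_j^2\,I-2Dg^TDg\big)e_n$. The matrix in brackets is the stress-energy tensor, which is divergence-free because $\Delta g=0$. By \eqref{qc} and the inequality between arithmetic and geometric means, its least eigenvalue is
$$\sum_{j\ge2}\lambda_j^2-\lambda_1^2\ge\big((n-1)K^{-2/(n-1)}-1\big)|Dg|^2 .$$
The coefficient is positive because $K<K_n$.
\end{proof}

The next lemma says that an admissible mapping with almost linear boundary values is almost linear.

\begin{lemma}\label{linear}
Let $C_1\ge1$ and $C_2=4KC_1$. For every $\gamma>0$ there is $\beta>0$ with the following property. Let $g$ be admissible in $\{|z|<2/\beta,\ t>\beta/2\}$, and let $M:\R^m\to\R^n$ be linear with $|M|\le C_1$. Suppose that for $|z|<1/\beta$, $t>\beta$,
\begin{equation}\label{hyp}
|g(z)-Mx|\le C_1t,\qquad C_1^{-1}t\le\diam g(B(z,t/4))\le C_1t .
\end{equation}
Then $g$ is smooth near $e_n$, and $|Dg(e_n)-A|\le\gamma$ for some matrix $A$ with
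$$A|_{\R^m}=M,\qquad\det A>0,\qquad|A|,\,|A^{-1}|\le C_2 .$$
\end{lemma}

\begin{proof}
Take a sequence of counterexamples $g_j$, $M_j$ of one type with $\beta\to0$. A subsequence converges to an admissible mapping $g$ of $\R^n_+$ and a matrix $M$ satisfying \eqref{hyp} everywhere.

Put $D=g(\R^n_+)$ and $\Pi=M\R^m$. By Lemma~\ref{koebe}, $\dist(g(z),\partial D)\asymp t$. Together with \eqref{hyp}, this shows that $\partial D=\Pi$. So $D$ is a component of $\R^n\setminus\Pi$. Since $D$ is contractible, $\Pi$ is a hyperplane and $D$ is a half-space.

A harmonic function in a half-space that is bounded by a multiple of the distance to the boundary is linear, by reflection and Liouville's theorem. In case (II) we apply this to $g(z)-Mx$. In case (I) we apply it to $g^{-1}(y)-(M^{-1}\pi y,0)$, where $\pi$ is the orthogonal projection onto $\Pi$.

Thus $g$ is linear. By \eqref{hyp} and \eqref{qc}, its norm and the norm of its inverse are at most $C_2/2$. Locally uniform convergence of harmonic mappings implies convergence of their derivatives. So in both cases $g_j$ is smooth near $e_n$ for large $j$, and $Dg_j(e_n)\to Dg$. The matrix $A$ with $A|_{\R^m}=M_j$ and $Ae_n=g(e_n)$ now gives a contradiction.
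\end{proof}

We turn to the entropy estimate. Here it is essential that $m\ge2$. In this lemma matrices carry the Hilbert--Schmidt norm.

\begin{lemma}\label{entropy}
Let $u\in BV_{loc}(\R^m,\R^n)$ be $2\mathbf Z^m$-periodic, and let $P$ be a period cell. Suppose that $\mu=|Du|$ is doubling with constant $C_0$, that $C_0^{-1}\le\mu(P)\le C_0$, and that
\begin{equation}\label{nondeg}
r\mu(B)\le C_0\Big(\int_B|u-v|+r\int_B|\partial_ev|\Big)
\end{equation}
for all balls $B$ of radius $r\le1$, all unit vectors $e$ and all smooth $v$. Then $\mu$ has a density $w_0$, and $\int_Pw_0\log^+w_0\le C(n,C_0)$.
\end{lemma}

\begin{proof}
Let $p_\tau$ be the heat kernel. Put $w=\mu*p_\tau$ and $v=u*p_\tau$, and write $Dv=w\Theta$, so that $|\Theta|\le1$. Doubling and the Gaussian decay of $p_\tau$ give
\begin{equation}\label{grad}
|\nabla w|\le Cw/\sqrt\tau,\qquad|\nabla\Theta|\le C/\sqrt\tau .
\end{equation}
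For balls $B$ of radius $r\ge\sqrt\tau$ they also give
$$\int_Bw\le C\mu(B),\qquad\int_B|u-v|\le C\sqrt\tau\,\mu(B).$$
Fix a large constant $R$, and let $B$ have radius $r=R\sqrt\tau\le1$. The first term on the right of \eqref{nondeg} can then be absorbed, and we get
\begin{equation}\label{theta}
\int_B|\Theta e|\,w\ge c_1\int_Bw\qquad\text{for all unit vectors }e .
\end{equation}
We claim that
\begin{equation}\label{fisher}
\int_B\frac{|\nabla w|^2}{w}\le C\int_Bw|\nabla\Theta|^2 .
\end{equation}

Suppose first that the oscillation of $\Theta$ on $B$ is at most $c_1/2$. Then \eqref{theta} gives $|\Theta e|\ge c_1/2$ throughout $B$, for all unit $e$. Since $w\Theta$ is a gradient, the columns of $\Theta$ satisfy
$$\Theta(\partial_iw\,e_j-\partial_jw\,e_i)=w(\partial_j\Theta_i-\partial_i\Theta_j).$$
Taking $i\ne j$, we obtain $|\nabla w|\le Cw|\nabla\Theta|$ on $B$, and \eqref{fisher} follows.

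Suppose next that the oscillation exceeds $c_1/2$. By \eqref{grad}, there are two balls in $B$ of radius $c\sqrt\tau$ on which the values of $\Theta$ differ by at least $c_1/4$. The Poincar\'e inequality gives $\int_B|\nabla\Theta|^2\ge c|B|/\tau$. By \eqref{grad}, $w$ is comparable to a constant on $B$, and the left side of \eqref{fisher} is at most $C\tau^{-1}\int_Bw$. So \eqref{fisher} holds again.

Averaging over the centre of $B$, we get \eqref{fisher} with $P$ in place of $B$, for $\tau\le R^{-2}$. Since $w$ and $w\Theta$ solve the heat equation,
$$\frac d{d\tau}\int_Pw|\Theta|^2=-2\int_Pw|\nabla\Theta|^2,\qquad\frac d{d\tau}\int_Pw\log w=-\int_P\frac{|\nabla w|^2}w .$$
The first identity shows that $2\int_0^\infty\!\int_Pw|\nabla\Theta|^2\le\mu(P)$. At time $R^{-2}$ we have $w\le C$. The second identity and \eqref{fisher} therefore bound $\int_Pw\log w$ uniformly as $\tau\to0$. The lemma follows from uniform integrability.
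\end{proof}

We end this section with a corona decomposition. Let $Q_0=[-\frac12,\frac12)^m$. A cube $Q$ has centre $x_Q$ and side $\ell(Q)$, and $AQ$ is its concentric dilate.

A \emph{tree} $\T$ is a family of dyadic subcubes of $Q_0$ that has a largest member $Q_\T$, its \emph{top}, and contains all dyadic cubes between any member and the top. Its \emph{stopped cubes} are the maximal dyadic subcubes of $Q_\T$ not in $\T$. Let $Z_\T$ be the set of points of $Q_\T$ lying in no stopped cube.

Let $\phi:\R^m\to\R^N$ be Lipschitz and $0<\delta<1/10$. We call $\T$ \emph{$\delta$-flat} for $\phi$ if $\ell(Q_\T)\le\delta^2$ and the mean $L_\T$ of $D\phi$ over $Q_\T$ satisfies
\begin{equation}\label{flat}
|\phi(x)-\phi(y)-L_\T(x-y)|\le\delta\ell(Q)\qquad(Q\in\T,\ \ x,y\in\delta^{-1}Q).
\end{equation}
The following lemma is a form of a result of David and Semmes \cite{DS}.

\begin{lemma}\label{corona}
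The dyadic subcubes of $Q_0$ can be partitioned into trees, each of which is $\delta$-flat or a single cube, so that
$$\sum_\T|Q_\T|\le C(n,N,\delta,\operatorname{Lip}\phi).$$
\end{lemma}

\begin{proof}
Call $Q$ bad if $\ell(Q)>\delta^2$, or if $\phi$ is not uniformly within $c\delta^2\ell(Q)$ of an affine map on $\delta^{-1}Q$. By Dorronsoro's theorem \cite{Do,DS}, the measures of the bad cubes have bounded sum.

Let $L_Q$ be the mean of $D\phi$ over $Q$. If $Q$ is not bad, the slope of the affine map is within $Cc\delta^2$ of $L_Q$. So for small $c$, \eqref{flat} holds for $Q$ with $L_Q$ in place of $L_\T$ and with error $\delta\ell(Q)/2$.

Proceed downwards from $Q_0$. A bad cube forms a tree by itself. From any other cube not yet used, grow a tree, stopping at cubes $Q$ that are bad or satisfy $|L_Q-L_\T|>\delta^2/(2\sqrt m)$. These trees are $\delta$-flat. By orthogonality of martingale differences,
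$$\sum_\T\ \sum_{Q\text{ stopped}}|L_Q-L_\T|^2|Q|\le C(\operatorname{Lip}\phi)^2 .$$
Every top is $Q_0$, a bad cube, a child of a bad cube, or a cube stopped for the second reason. The bound follows.
\end{proof}

Put $d_\T(x)=\inf_{Q\in\T}\big(\ell(Q)+|x-x_Q|\big)$. This function vanishes on $Z_\T$, and $d_\T\le C\ell(Q)$ on each $Q\in\T$. For each stopped cube $Q$ we have $d_\T\asymp\ell(Q)$ on $\frac12Q$.

\begin{lemma}\label{graph}
Let $\T$ be $\delta$-flat for a real function $\psi$, and let $4\delta\le\kappa\le1/2$. There is a function $\psi_\T$ such that $\psi_\T-L_\T$ is $\kappa$-Lipschitz and
\begin{equation}\label{above}
\tfrac\kappa2d_\T\le\psi_\T-\psi\le2\kappa d_\T\qquad\text{on }\delta^{-1}Q_\T .
\end{equation}
In rotated coordinates in which the graph of $L_\T$ is horizontal, the graph $\Gamma_\T$ of $\psi_\T$ is the graph of a $2\kappa$-Lipschitz function.
\end{lemma}

\begin{proof}
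Put $\tilde\psi=\psi-L_\T$ and
$$\psi_\T(x)=L_\T x+\inf_{Q\in\T}\big\{\tilde\psi(x_Q)+\kappa(\ell(Q)+|x-x_Q|)\big\}.$$
Given $x\in\delta^{-1}Q_\T$ and $Q\in\T$, let $r=\ell(Q)+|x-x_Q|$. Apply \eqref{flat} to the smallest cube of $\T$ containing $Q$ with side at least $r$, or to the top if there is none. This gives $|\tilde\psi(x)-\tilde\psi(x_Q)|\le2\delta r$, and \eqref{above} follows. The last assertion holds because every chord of $\Gamma_\T$ makes an angle of at most $\arcsin\kappa$ with the graph of $L_\T$.
\end{proof}

\section{Admissible mappings above a Lipschitz graph}

In this section $\psi:\R^m\to\R$ is $\Lambda$-Lipschitz, and
$$\Phi(x,t)=(x,\psi(x)+t),\qquad W=\Phi\big(\operatorname{int}(3Q_0)\times(0,3)\big).$$
The mapping $g$ is admissible in $W$. We put
$$G=g\circ\Phi,\qquad a=a_W\circ\Phi,\qquad z_Q=\Phi(x_Q,\ell(Q)),$$
and normalize $g$ so that $a(0,1)=1$. We write $G_0(x)=\lim_{t\to0}G(x,t)$ where the limit exists. Constants may also depend on $\Lambda$.

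\begin{proposition}\label{bounded}
For every $\eta>0$ there is $T=T(n,K,\Lambda,\eta)$ such that
\begin{equation}\label{good}
T^{-1}\le a(x,t)\le T\qquad\text{for all }0<t\le1,
\end{equation}
for every $x\in Q_0$ outside a set of measure at most $\eta$.
\end{proposition}

\begin{proof}
By Lemma~\ref{koebe}, it suffices to bound $a_W(z_Q)$ from above and below for the dyadic cubes $Q$ containing $x$. We treat almost flat graphs first.

\medskip\noindent{\bf (i) $\Lambda\le\varepsilon_0:=1/(2\nu^2)$.}
Take $X=(X',X_n)$ from Lemma~\ref{flux} and put
$$Y=(X',\,X_n-\nabla\psi\cdot X')\circ\Phi .$$
Then $\dv Y=0$, $Y_n\asymp|DG|^s$, and $|Y'|\le bY_n$ with $b=2\nu^2$. Below, $x\in\overline{Q_0}$ and $0<r\le r_*$, where $r_*=r_*(n,K)$ is small, and $B=B(x,r)\subset\R^m$.

\smallskip\emph{Step 1: the boundary values have bounded variation.}
Let $\vartheta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put
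$$\chi(y,t)=\vartheta\big((|y-x|-bt)/r\big).$$
Then $Y\cdot\nabla\chi\ge0$. Since $\dv Y=0$, the function $I(t)=\int Y_n\chi\,dy$ has nonnegative distributional derivative on $(0,2r)$.

By \eqref{qc} and Lemma~\ref{koebe}, the integral of $|DG|^n$ over $B(x,(2+2b)r)\times(r,2r)$ is at most $C(ra(x,r))^n$. So H\"older's inequality gives, for a.e. $t<r$,
$$\int_B|DG(y,t)|^s\,dy\le CI(t)\le\frac Cr\int_r^{2r}I\le Cr^ma(x,r)^s .$$
Since $s\ge1$, the same inequality holds with exponent $1$. Integrating along vertical lines, we see that $G(\cdot,t)\to G_0$ a.e. and in $L^1(B)$. Hence $G_0$ has bounded variation, and $\mu=|DG_0|$ satisfies
\begin{equation}\label{upper}
\mu(B)\le Cr^ma(x,r).
\end{equation}

\smallskip\emph{Step 2: the boundary values vary in every direction.}
We prove that for each unit vector $e\in\R^m$ and each smooth $v$,
\begin{equation}\label{lower}
\int_B|G_0-v|+r\int_B|\partial_ev|\ge cr^{m+1}a(x,r).
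\end{equation}
After rescaling, $r=1$ and $a(x,r)=1$. Let $V=B\times(0,2)$ and fix $q\in\R^n$. By quasisymmetry, the balls of radius $1/8$ centred at $(x,3/4)$ and $(x,5/4)$ have images at distance at least $2c_0$ from each other. One of them, $B^*$, therefore has its image outside $B(q,c_0)$. For $\varepsilon<c_0$ put
$$k=\min\Big\{1,\ \frac{\log^+(c_0/|G-q|)}{\log(c_0/\varepsilon)}\Big\}.$$
Then $k$ is continuous and vanishes on $B^*$. Quasiconformality gives
$$\int_V|\nabla k|^n\le C\log^{1-n}(c_0/\varepsilon).$$
Since $V$ is convex, \cite[Lemma~7.16]{GT} shows that
$$k(z)\le C\int_V|\nabla k(z')|\,|z-z'|^{1-n}\,dz',\qquad z\in V .$$

Let $J\subset B$ be a segment of length $1$, and let $0<t<1$. Integrating the kernel over $z\in J\times\{t\}$ gives at most $C\dist(z',\text{line})^{2-n}$. This has bounded norm in $L^{n/(n-1)}(V)$, because $n(n-2)<(n-1)^2$. So we can fix $\varepsilon$, independently of $J$, $t$ and $q$, such that $\int_Jk(\cdot,t)\le1/2$.

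Thus $\{y\in J:|G(y,t)-q|<\varepsilon\}$ has length at most $1/2$. By Fatou's lemma the same is true of $G_0$, on almost every segment $J$ parallel to $e$ and for every $q$. Taking for $q$ a value of $v$ on $J$, we obtain
$$\int_J|G_0-v|+\int_J|\partial_ev|\ge\varepsilon/2 .$$
Integration over parallel segments proves \eqref{lower}.

Take $v$ constant in \eqref{lower} and use the Poincar\'e inequality. Together with \eqref{upper}, this gives
\begin{equation}\label{comp}
\mu(B(x,r))\asymp r^ma(x,r).
\end{equation}

\smallskip\emph{Step 3: $\mu$ is an $A_\infty$ weight.}
Let $Q\subset Q_0$ be a cube with $\ell(Q)\le r_*$. Rescale so that $\ell(Q)=1$ and $a_W(z_Q)=1$. Extend $G_0|_Q$ to a periodic function $u$ by even reflections in the faces. No jumps are created.

Every ball of radius at most $1$ contains a ball of comparable radius inside a single reflected copy of $Q$. So \eqref{comp}, \eqref{lower} and Lemma~\ref{koebe} show that $u$ satisfies the hypotheses of Lemma~\ref{entropy}, with $C_0=C_0(n,K)$.

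It follows that $\mu$ is absolutely continuous in the interior of $Q$. Moreover, there is $\alpha>0$ such that $\mu(H)\le\frac12\mu(Q)$ whenever $H\subset\operatorname{int}Q$ and $|H|\le\alpha|Q|$. This holds for all small cubes, and $\mu$ is doubling. So $\mu$ is an $A_\infty$ weight at scales below $r_*$, with uniform constants \cite[Chapter~V]{St}. In particular, $|H|/|Q|$ is small whenever $\mu(H)/\mu(Q)$ is small.

Fix a dyadic cube $Q$ with side comparable to $r_*$ and at most $r_*$. For its dyadic subcubes, $a_W(z_{Q'})\asymp\mu(Q')/|Q'|$, and $\mu(Q)\asymp|Q|$. The union of the subcubes with $\mu(Q')>T|Q'|$ has measure at most $C|Q|/T$. The union of those with $\mu(Q')<|Q'|/T$ has $\mu$-measure at most $|Q|/T$, and so its Lebesgue measure is small when $T$ is large. This proves case (i).

\medskip\noindent{\bf (ii) General $\Lambda$.}
Take $\kappa=\varepsilon_0/2$ and a small $\delta=\delta(n,K,\Lambda)$, and apply Lemma~\ref{corona} to $\psi$. Let $\T$ be a flat tree.

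In the rotated coordinates of Lemma~\ref{graph}, $\Gamma_\T$ is an $\varepsilon_0$-Lipschitz graph. Choose a cube of side $C\ell(Q_\T)$ in the new horizontal plane that contains the projection of the part of $\Gamma_\T$ over $Q_\T$. Let $W'$ be the region above $\Gamma_\T$ associated with this cube, as $W$ is associated with $Q_0$. If $\delta$ is small, \eqref{above} gives $W'\subset W$.

Apply case (i) in $W'$, with a parameter $\eta'$. Outside a subset of $Q_\T$ of measure at most $C\eta'|Q_\T|$, the function $a_{W'}$ varies by a factor of at most $C(\eta')$ along the new vertical segment of length $\ell(Q_\T)$ starting at $(x,\psi_\T(x))$.

Suppose that $x\in Q\in\T$, and consider the point at height $\ell(Q)$ on that segment. Its distances to $\partial W'$ and to $\partial W$ are both comparable to $\ell(Q)$. It is joined to $z_Q$ in $W$ by a Harnack chain of bounded length. So for nonexceptional $x$,
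$$C(\eta')^{-1}\le\frac{a_W(z_Q)}{a_W(z_{Q_\T})}\le C(\eta')\qquad(x\in Q\in\T).$$

Since $\sum|Q_\T|\le C$, the exceptional sets of all the trees have total measure at most $C\eta'$. The points lying in more than $N$ tops form a set of measure at most $C/N$. At every other point \eqref{good} holds with $T=C(\eta')^N$, after enlarging $C(\eta')$. It remains to choose $\eta'$ small and $N$ large.
\end{proof}

Next we construct Lipschitz domains inside $g(W)$.

\begin{proposition}\label{pieces}
Let $E\subset Q_0$ be a nonempty compact set on which \eqref{good} holds. Then $G_0$ exists on $E$, and there is a partition into trees with $\sum|Q_\T|\le C$ that has the following property.

Suppose that $\T$ is not a single cube and that $Q_\T$ meets $E$. Put $\ell=\ell(Q_\T)$. There is a graph $\Gamma_\T$ satisfying \eqref{above} with a fixed $\kappa>0$. There is also a Lipschitz domain $U\subset W$, which is the region above $\Gamma_\T$ in a neighbourhood of the part $\Gamma^0_\T$ of $\Gamma_\T$ over $\overline{Q_\T}$. They satisfy:
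\begin{enumerate}
\item[(a)] $g$ is smooth in $U$, and $|Dg|,|(Dg)^{-1}|\le C$ there. It extends continuously to $\overline U$, and it is $C$-bi-Lipschitz on $\Gamma^0_\T$.
\item[(b)] There is a domain $S\subset g(U)$, star-shaped with respect to a ball $B(y_0,c\ell)$, such that $\diam S\le C\ell$ and $g(\Gamma^0_\T)\subset\partial S$. The points $g^{-1}(y_0)$ and $z_{Q_\T}$ are joined in $W$ by a Harnack chain of bounded length.
\item[(c)] There is an open cone $\mathcal C$ with vertex $0$ such that $g(\zeta)+v\in S$ for $\zeta\in\Gamma^0_\T$ and small $v\in\mathcal C$. The point $z=g^{-1}(g(\zeta)+v)$ satisfies
$$c|v|\le\dist(z,\Gamma_\T)\le|z-\zeta|\le C|v|.$$
\end{enumerate}
All constants depend only on $n$, $K$, $\Lambda$ and $T$.
\end{proposition}

\begin{proof}
By \eqref{good} and Lemma~\ref{koebe}, $G_0$ exists on $E$, and $|G(x,t)-G_0(x)|\le Ct$ there. Comparing $G(x,t)$ with $G(x',t)$ for $t=\min\{1,|x-x'|\}$, we see that $G_0|_E$ is Lipschitz. Let $\phi_0$ be a Lipschitz extension to $\R^m$, and put $\rho=\dist(\cdot,E)$. For $y\in2Q_0$ and $\rho(y)\le t\le1$, Lemma~\ref{koebe} gives
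\begin{equation}\label{saw}
a(y,t)\asymp1,\qquad|G(y,t)-\phi_0(y)|\le Ct .
\end{equation}

Apply Lemma~\ref{corona} to $\phi=(\psi,\phi_0,\rho)$. We will choose, in this order, small constants $\gamma$ and $\kappa$, a large constant $R$, and a small $\delta$. Let $\T$ be a flat tree whose top meets $E$, and write $L_\T=(L^\psi,L^0,L^\rho)$.

\smallskip\emph{The set $E$ is dense at the scales of $\T$.}
The function $\rho$ is nonnegative and vanishes at a point of $Q_\T$. So \eqref{flat} for the top gives $|L^\rho|\le4\delta^2$.

Let $Q\in\T$ and $y\in\frac12\delta^{-1}Q$. Move from $y$ towards a nearest point of $E$ through the distance $r=\min\{\rho(y),\ell(Q)/(4\delta)\}$. This decreases $\rho$ by $r$, so \eqref{flat} gives $r\le\delta\ell(Q)+4\delta^2r$. Hence
\begin{equation}\label{dense}
\rho\le2\delta\ell(Q)\quad\text{on }\tfrac12\delta^{-1}Q\qquad(Q\in\T).
\end{equation}

\smallskip\emph{The derivative above $\Gamma_\T$.}
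Let $\Gamma_\T$ be the graph given by Lemma~\ref{graph} for $\psi$. Let $\Pi$ be the graph of $L^\psi$, and define $M:\Pi\to\R^n$ by $M(x,L^\psi x)=L^0x$.

Let $z=\Phi(x,t)$ lie above $\Gamma_\T$, within distance $CR\ell$ of $\Gamma_\T^0$. By \eqref{above}, $d_\T(x)\le2t/\kappa$. So there is $Q\in\T$ with
$$\ell(Q)\asymp t,\qquad|x-x_Q|\le C\ell(Q),$$
where the constants depend on $\kappa$ and $R$ but not on $\delta$.

Use the translate of $\Pi$ through $(x,\psi(x))$ as the horizontal plane. Move the origin to the projection of $z$, and rescale both spaces by the distance from $z$ to this plane. By \eqref{flat}, \eqref{dense} and \eqref{saw}, a translate of the rescaled mapping satisfies \eqref{hyp}. Here $C_1=C_1(n,K,\Lambda,T)$, and $\beta$ is as small as we please if $\delta$ is small enough.

So Lemma~\ref{linear} applies at every such $z$. From now on we use coordinates $(x,t)$ in which $\Pi$ is horizontal and $\Gamma_\T=\{t=\chi(x)\}$. The function $\chi$ is $2\kappa$-Lipschitz, and we put the origin on $\Gamma^0_\T$. After a rotation of the image,
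\begin{equation}\label{block}
\Big|Dg(z)-\begin{pmatrix}M'&b'(z)\\0&b_n(z)\end{pmatrix}\Big|\le\gamma
\end{equation}
in the domain
$$U=\{|x|<R\ell,\ \chi(x)<t<\chi(x)+R\ell\}.$$
Here $M'$ is constant, $\det M'>0$ and $C_2^{-1}\le b_n\le C_2$. The block matrix and its inverse have norms at most $C_2$.

Take $\gamma$ and $\kappa$ small in terms of $C_2$. Then $|Dg|,|(Dg)^{-1}|\le2C_2$, and $g$ is Lipschitz on $\overline U$. Integrating \eqref{block} along paths just above $\Gamma_\T$, we get
$$g(x,\chi(x))-g(x',\chi(x'))=(M'(x-x'),0)+O\big((\gamma+C_2\kappa)|x-x'|\big).$$
This proves (a). In particular $g(\Gamma^0_\T)\subset B(g(0),C_3\ell)$, where $C_3$ does not depend on $R$.

\smallskip\emph{Lifting cones.}
Let $\mathcal C=\{v:v_n>|v|/2\}$, and let $v\in\mathcal C$ be a unit vector. The solutions of $\dot z=Dg(z)^{-1}v$ are mapped by $g$ onto straight lines with direction $v$. By \eqref{block} they satisfy $|\dot z|\le2C_2$ and $\dot t\ge1/(3C_2)$. So $t-\chi(x)$ increases along them at a rate of at least $1/(6C_2)$, provided that $\kappa$ is small.

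For large $R$, a solution starting in $U$ near $\Gamma_\T^0$ therefore stays in $U$ for time $30C_3\ell$. Let the starting point tend to $\zeta\in\Gamma_\T^0$. We find that $g(\zeta)+v\in g(U)$ for all $v\in\mathcal C$ with $|v|<30C_3\ell$, and that the preimage satisfies the estimates in (c). Put
$$S=\big(g(\Gamma^0_\T)+\mathcal C\big)\cap\{y:y_n<g_n(0)+10C_3\ell\}.$$
Then $S\subset g(U)$. It is a union of convex sets, each of which contains $B(y_0,C_3\ell)$, where $y_0=g(0)+8C_3\ell e_n$. So it is star-shaped with respect to that ball.

Since $g$ is a homeomorphism on $U$, no point of $g(\Gamma^0_\T)$ belongs to $g(U)$. Hence $g(\Gamma^0_\T)\subset\partial S$. Finally, the estimates in (c) apply to $g^{-1}(y_0)$ with $|v|\asymp\ell$, and they give the Harnack chain in (b).
\end{proof}

\section{The proof of Theorem~\ref{main}}

In this section and the next, $g:\Omega\to D$ is any admissible mapping. Thus Theorem~\ref{direct} is proved at the same time.

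Every proper subcone of a cone in $\Omega$ is, near its vertex, contained in a proper subcone of a cone in $\Omega$ with the same vertex and with rational axis, aperture and height. It therefore suffices to fix one truncated cone $\mathcal C_0$ with vertex $0$, and to consider the closed set
$$V=\{\xi\in\partial\Omega:\xi+\mathcal C_0\subset\Omega\}.$$

Rotate so that the axis of $\mathcal C_0$ is vertical. A compact part $V'$ of $V$ with small diameter lies on the graph of the Lipschitz function
$$\psi(x)=\inf_{(\xi',\xi_n)\in V'}\big(\xi_n+\Lambda|x-\xi'|\big),$$
where $\Lambda$ is the slope of the cone. Near $V'$, the region above this graph lies in $\Omega$. After localizing and rescaling, we are in the setting of Section~3.

By Proposition~\ref{bounded}, almost all of $Q_0$ is covered by countably many compact sets $E$ satisfying \eqref{good}. For each of them, consider the partition of Proposition~\ref{pieces}. Almost every $x\in E$ lies in only finitely many tops, and so belongs to $Z_\T$ for some tree $\T$. This tree is not a single cube, and $\psi_\T=\psi$ on $Z_\T$.

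Parts (a) and (b) of Proposition~\ref{pieces} show that the boundary values of $g$ are bi-Lipschitz on the graph over $E\cap Z_\T$, and that they lie in $\partial S$. At points of $\partial\Omega$ they also lie in $\partial D$. Passing to compact subsets, we obtain assertion (b) of the theorem.

We now prove assertion (a). In case (II), $Dg$ is bounded and harmonic in the Lipschitz domain $U$. So it has a nontangential limit at almost every $\zeta\in\Gamma_\T^0$. In case (I), $D(g^{-1})$ is bounded and harmonic in the Lipschitz domain $S$. Since $g$ is bi-Lipschitz on $\Gamma^0_\T$, it has a nontangential limit at $g(\zeta)$ for almost every $\zeta\in\Gamma^0_\T$. In both cases the limit $A$ is invertible, by Proposition~\ref{pieces}(a).

Fix such a point $\zeta=(x,\psi(x))$, with $x\in E\cap Z_\T$ and with $\psi$ differentiable at $x$. Put
$$g_r(z)=\frac{g(\zeta+rz)-G_0(x)}{r}.$$
Let $\mathbf H$ be the open half-space above the graph of $D\psi(x)$. Each compact subset of $\mathbf H$ lies in the domain of $g_r$ for small $r$. By \eqref{good} and Lemma~\ref{koebe}, every sequence $r\to0$ has a subsequence along which $g_r$ converges locally uniformly to an admissible mapping $g_\infty$ of $\mathbf H$, of the same type as $g$.

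In case (II), $Dg_\infty=A$ on an open cone. In case (I), Proposition~\ref{pieces}(c) shows that $g_\infty(\mathbf H)$ contains $\mathcal C$, and $D(g_\infty^{-1})=A$ on a subcone. By analyticity, $g_\infty$ is affine. Its derivative is $A$ or $A^{-1}$ respectively, and so does not depend on the subsequence.

Hence $Dg_r$ converges to this matrix, locally uniformly in $\mathbf H$, as $r\to0$. In particular $Dg$ exists near $\zeta$ in each proper subcone of $\zeta+\mathcal C_0$ and has an invertible limit there. The mapping $g$ tends to $G_0(x)$ in these subcones. This proves (a). \qed

\section{The proof of Theorem~\ref{riesz}}

We first estimate harmonic measure in the setting of Section~3.

\begin{proposition}\label{hm}
If $F\subset Q_0$ is a Borel set with $|F|\ge\theta>0$, then
$$\omega_{g(W)}^{g(z_{Q_0})}\big(G_0(F)\big)\ge c(n,K,\Lambda,\theta)>0 .$$
\end{proposition}

\begin{proof}
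By Proposition~\ref{bounded}, we may replace $F$ by a compact subset of measure at least $\theta/2$ on which \eqref{good} holds, with $T=T(n,K,\Lambda,\theta)$. Take the partition of Proposition~\ref{pieces} for $E=F$. Put
$$h(z)=\omega^{g(z)}_{g(W)}(G_0(F)),\qquad z\in W .$$

\smallskip\emph{Claim.} Let $\T$ be a tree whose top meets $F$, and let $0<\alpha,\theta'\le1$. Suppose that $F\cap Z_\T$, together with the stopped cubes $Q$ for which $h(z_Q)\ge\alpha$, has measure at least $\theta'|Q_\T|$. Then $h(z_{Q_\T})\ge c(\theta')\alpha$.

\smallskip
If $\T$ is a single cube, the claim is Harnack's inequality from Lemma~\ref{koebe}. Otherwise, let $H$ be the part of $\Gamma_\T$ over $F\cap Z_\T$ and over the cubes $\frac12Q$, for the stopped cubes $Q$ in question. Then $\Hm(H)\ge c\theta'\ell(Q_\T)^m$.

Over $\frac12Q$, the height of $\Gamma_\T$ above the graph of $\psi$ is comparable to $\ell(Q)$, by \eqref{above}. So $h\ge c\alpha$ on that part of $H$. The rest of $H$ is mapped into $G_0(F)\subset\partial g(W)$.

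Now stop Brownian motion when it leaves the domain $S$ of Proposition~\ref{pieces}. The strong Markov property, the bi-Lipschitz bound and \eqref{dahl} give
$$h(g^{-1}(y_0))\ge c\alpha\,\omega_S^{y_0}(g(H))\ge c(\theta')\alpha .$$
The Harnack chain from $g^{-1}(y_0)$ to $z_{Q_\T}$ completes the proof of the claim.

\smallskip
Let $F_k(\T)$ be the set of points of $F\cap Q_\T$ that lie in at most $k$ tops contained in $Q_\T$. We show by induction on $k$ that
\begin{equation}\label{induct}
|F_k(\T)|\ge\theta'|Q_\T|\quad\Longrightarrow\quad h(z_{Q_\T})\ge c_k(\theta')>0 .
\end{equation}
For $k=1$ this is the claim with $\alpha=1$, since $F_1(\T)=F\cap Z_\T$.

Let $k>1$. Each stopped cube $Q$ is the top of a tree $\T'$, and $F_k(\T)\cap Q=F_{k-1}(\T')$. The stopped cubes in which $F_k(\T)$ has density less than $\theta'/2$ contain a part of it of measure at most $\theta'|Q_\T|/2$. The other stopped cubes satisfy $h(z_Q)\ge c_{k-1}(\theta'/2)$, by the inductive hypothesis. The claim, applied with $\theta'/2$, proves \eqref{induct}.

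Finally, since $\sum|Q_\T|\le C$, the points lying in more than $k$ tops form a set of measure at most $C/k$. Choose $k$ so that $C/k\le\theta/4$, and apply \eqref{induct} to the tree with top $Q_0$.
\end{proof}

Now let $\Omega$ be chord-arc. By \eqref{dj}, the cone points fill a fixed proportion of every surface ball. By the Lebesgue density theorem, they have full measure in $\partial\Omega$.

Let $\Sigma$ be the union of the compact sets in Theorem~\ref{main}(b). At a point of $\Sigma$, the function $a_\Omega$ is bounded along the axis of a cone. The Harnack chain condition and Lemma~\ref{koebe} then show that $g$ has the same limit in every nontangential region. So $g^*$ is defined on $\Sigma$, and it is bi-Lipschitz on each of the countably many pieces. Consequently,
\begin{equation}\label{null}
\Hm(F)=0\iff\Hm(g^*(F))=0\qquad(F\subset\Sigma).
\end{equation}
If $F$ is Borel, then $g^*(F)$ is analytic, and hence measurable for harmonic measure.

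\emph{Proof of (b).} Let $r=\dist(p,\partial\Omega)$, and let $\xi$ be a boundary point nearest to $p$. Take $\Omega'\subset\Omega\cap B(\xi,r)$ as in \eqref{dj}. If $\eta$ is small, then $\Hm(F\cap\partial\Omega')\ge cr^m$.

The boundary of $\Omega'$ is covered by a bounded number of Lipschitz graph pieces of size comparable to $r$, each with its associated region $W$ contained in $\Omega'$. One of these pieces contains a part $F'$ of $F$ with measure at least $cr^m$. Apply Proposition~\ref{hm} to it, after a similarity.

Since $g(W)\subset D$ and $g^*(F')\subset\partial D$, the maximum principle gives
$$\omega_D^{g(z)}(g^*(F))\ge c$$
at the base point $z$ of $W$. This point is joined to $p$ in $\Omega$ by a Harnack chain of bounded length. So (b) follows from Lemma~\ref{koebe}.

\emph{Proof of (a).} Let $F\subset\Sigma$ be a Borel set of full measure. By (b), $\omega_D^y(g^*(F))\ge c$ for every $y\in D$. By L\'evy's zero-one law, this harmonic function tends to $0$ along almost every Brownian path that does not leave $D$ through $g^*(F)$. Such paths therefore have probability zero, and
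\begin{equation}\label{full}
\omega_D(g^*(F))=1 .
\end{equation}
In particular, $\omega_D$ is carried by $g^*(\Sigma)$. By Theorem~\ref{main}(b), this set lies in countably many Lipschitz graphs.

Let $N$ be a Borel set with $\Hm(N)=0$. By \eqref{null}, the set $F=\Sigma\setminus(g^*)^{-1}(N)$ has full measure. So \eqref{full} gives $\omega_D(N)=0$. Thus $\omega_D\ll\Hm$, and $\omega_D$ is rectifiable.

It remains to show that $\Hm(F)>0$ implies $\omega_D(g^*(F))>0$. Choose a density point $\xi$ of $F$, and let $p$ be a corkscrew point for $\xi$ at a sufficiently small scale. Then the hypothesis of (b) holds at $p$, and so $\omega_D^{g(p)}(g^*(F))\ge c$. This completes the proofs of Theorems~\ref{riesz} and~\ref{direct}. \qed

\begin{thebibliography}{99}

\bibitem{Al} G. Alberti, \emph{Rank one property for derivatives of functions with bounded variation}, Proc. Roy. Soc. Edinburgh Sect. A 123 (1993).

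\bibitem{AG} K. Astala, F. W. Gehring, \emph{Quasiconformal analogues of theorems of Koebe and Hardy--Littlewood}, Michigan Math. J. 32 (1985).

\bibitem{AM} K. Astala, V. Manojlovi\'c, \emph{On Pavlovi\'c's theorem in space}, Potential Anal. 43 (2015).

\bibitem{A7} J. Azzam, S. Hofmann, J. M. Martell, S. Mayboroda, M. Mourgoglou, X. Tolsa, A. Volberg, \emph{Rectifiability of harmonic measure}, Geom. Funct. Anal. 26 (2016).

\bibitem{Da} B. E. J. Dahlberg, \emph{Estimates of harmonic measure}, Arch. Rational Mech. Anal. 65 (1977).

\bibitem{DJ} G. David, D. Jerison, \emph{Lipschitz approximation to hypersurfaces, harmonic measure, and singular integrals}, Indiana Univ. Math. J. 39 (1990).

\bibitem{DS} G. David, S. Semmes, \emph{Analysis of and on uniformly rectifiable sets}, Amer. Math. Soc., 1993.

\bibitem{DT} G. David, T. Toro, \emph{Reifenberg flat metric spaces, snowballs, and embeddings}, Math. Ann. 315 (1999).

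\bibitem{DR} G. De Philippis, F. Rindler, \emph{On the structure of $\mathcal A$-free measures and applications}, Ann. of Math. 184 (2016).

\bibitem{Do} J. R. Dorronsoro, \emph{A characterization of potential spaces}, Proc. Amer. Math. Soc. 95 (1985).

\bibitem{FKP} R. Fefferman, C. Kenig, J. Pipher, \emph{The theory of weights and the Dirichlet problem for elliptic equations}, Ann. of Math. 134 (1991).

\bibitem{GT} D. Gilbarg, N. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{GK} A. Gjokaj, D. Kalaj, \emph{Lipschitz regularity of harmonic quasiconformal maps between Lyapunov domains in $\R^n$}, arXiv:2602.05436.

\bibitem{He} J. Heinonen, \emph{Lectures on analysis on metric spaces}, Springer, 2001.

\bibitem{HM} S. Hofmann, J. M. Martell, \emph{$A_\infty$ estimates via extrapolation of Carleson measures and applications to divergence form elliptic operators}, Trans. Amer. Math. Soc. 364 (2012).

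\bibitem{HW} R. A. Hunt, R. L. Wheeden, \emph{On the boundary values of harmonic functions}, Trans. Amer. Math. Soc. 132 (1968).

\bibitem{K1} D. Kalaj, \emph{Quasiconformal harmonic mappings between Dini's smooth Jordan domains}, arXiv:1407.1367.

\bibitem{K2} D. Kalaj, \emph{Muckenhoupt weights and Lindel\"of theorem for harmonic mappings}, Adv. Math. 280 (2015).

\bibitem{KZ} D. Kalaj, J.-F. Zhu, \emph{A Lewy theorem for harmonic quasiregular mappings in three-space}, arXiv:2607.04720.

\bibitem{Ma} O. Martio, \emph{On harmonic quasiconformal mappings}, Ann. Acad. Sci. Fenn. Ser. A I 425 (1968).

\bibitem{NR} D. Ntalampekos, M. Romney, \emph{On the inverse absolute continuity of quasiconformal mappings on hypersurfaces}, arXiv:1810.05916.

\bibitem{Pa} M. Pavlovi\'c, \emph{Boundary correspondence under harmonic quasiconformal homeomorphisms of the unit disk}, Ann. Acad. Sci. Fenn. Math. 27 (2002).

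\bibitem{Po} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem{Se} D. Serre, \emph{Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018).

\bibitem{St} E. M. Stein, \emph{Harmonic analysis}, Princeton Univ. Press, 1993.

\bibitem{Va} J. V\"ais\"al\"a, \emph{Lectures on $n$-dimensional quasiconformal mappings}, Lecture Notes in Math. 229, Springer, 1971.

\bibitem{Wo} T. Wolff, \emph{Counterexamples with harmonic gradients in $\R^3$}, in: Essays on Fourier analysis in honor of Elias M. Stein, Princeton Univ. Press, 1995.

\bibitem{ZW} D. Zhong, Z.-G. Wang, \emph{An all-dimensional Lewy theorem for pluriharmonic mappings via Milnor monodromy}, arXiv:2609.31212.

\end{thebibliography}

\end{document}
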